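\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tT}{\tilde T}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}[1]{\left\|#1\right\|_{\theta_0,n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
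\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal-order bounds on the error of higher-order likelihood approximations without Cram\'er's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under Cram\'er's condition, the distribution of the likelihood ratio statistic can be expanded in powers of $1/n$, and the Bartlett correction reduces the error of the chi-square approximation to $O(1/n^2)$. Discrete data violate that condition. It is shown here that in every smooth parametric model, discrete or not, the classical expansion is valid with error $O(n^{-(d+1)/4})$, where $d$ is the number of degrees of freedom. The error is measured at a fixed level, in quadratic mean over the $n^{-1/2}$-neighborhood of an arbitrary parameter value. The exponent is exact for every $d$ and in every regular exponential family on $\Z^d$. In such families the Bartlett correction therefore improves the order of the error only when $d\ge4$, and it attains the order $1/n^2$ precisely when $d\ge7$. Bounds in the Kolmogorov distance are also given. They imply that, in any smooth model with $d\ge11$, the corrected statistic is chi-square up to $O(1/n^2)$ for almost every parameter value. An example shows that ``almost'' cannot be omitted for any $d$. Nuisance parameters are allowed, and the Wald and score statistics are covered as well.

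\medskip\noindent
\emph{AMS 2010 subject classifications:} 62E20, 62F05, 62F12, 60F05.

\noindent
\emph{Keywords:} maximum likelihood, Edgeworth expansions, Bartlett correction, lattice distributions, rates of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The starting point of this paper is the question that Frydenberg and Jensen \cite{FJ} used as a title in 1989:
\begin{quote}
Is the `improved likelihood ratio statistic' really improved in the discrete case?
\end{quote}
It belongs to a broader problem, posed by Kiefer and recalled by Pinelis \cite{pinelis}: how far is the actual behavior of likelihood procedures from what large-sample theory predicts?

At the first order, much is known. Berry--Esseen bounds of order $1/\sqrt n$ for the maximum likelihood estimator (MLE) go back to Pfanzagl \cite{pfanzagl}. Pinelis \cite{pinelis} obtained both uniform and nonuniform bounds of that order, by reducing the problem to the delta method bounds of \cite{PM}. For recent multivariate results, see \cite{SZ,CYZ}. All these bounds apply to discrete and continuous data alike.

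The higher-order theory promises far more. Let $\Lambda$ be the likelihood ratio statistic with $d$ degrees of freedom. Its distribution function (d.f.) has an expansion in powers of $1/n$ \cite{BhG,CG}. Dividing $\Lambda$ by a suitable factor $1+b/(dn)$, the Bartlett correction, removes the first term of that expansion and leaves an error of order $1/n^2$ \cite{lawley,BNH,BiG}. However, these statements about d.f.'s are proved under Cram\'er's condition on the characteristic function of the log-likelihood derivatives. That condition fails for all discrete data, and in particular for contingency tables. The computations in \cite{FJ} suggest that the correction may then be of no help.

Without Cram\'er's condition, the published bounds known to us stop at the order $1/n$. For exactly quadratic statistics, this order was reached by Bentkus and G\"otze \cite{BG} for $d\ge9$ and by G\"otze and Zaitsev \cite{GZ} for $d\ge5$, and it cannot be improved. For the multinomial likelihood ratio, the bounds in \cite{UZ,assylbekov} have the form $O(n^{-1+\mu})$ with $\mu=\mu(d)>0$. The order $1/n$ is available for smooth test functions \cite{gaunt} and, up to logarithms, after an external randomization of the statistic \cite{PU}. In fact, no general theorem that holds at \emph{every} parameter value can go beyond $1/n$, however large $d$ is; see Example~\ref{ex}.

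In this paper we show that such bad parameter values are rare, and we determine the typical size of the error. For discrete models, the coverage probability of a confidence set oscillates rapidly with the parameter $\theta$ \cite{BCD}, and a customary summary of its accuracy is the root mean square error over $\theta$; see e.g.\ \cite{AC}. We use this criterion in a local form, averaging only over the $n^{-1/2}$-neighborhood of a given point $\theta_0$. The main result is that, in any smooth model and at any $\theta_0$,
\[
\text{the local root mean square error of the classical expansion is }O\big(n^{-(d+1)/4}\big).
\]
The exponent is exact in every regular exponential family on $\Z^d$. Thus, in this sense, the classical theory remains valid for discrete data, to an order that grows linearly with $d$. In particular, the answer to the question quoted above is no for $d\le3$ and yes for $d\ge4$, with the full accuracy $1/n^2$ for $d\ge7$.

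The method is as follows. The squared error is an average over \emph{two} independent samples, and for each pair of samples one can integrate in $\theta$ first. The high-frequency contributions of the two samples turn out to be almost orthogonal as functions of $\theta$, unless their normalized efficient scores agree to within about $n^{-1/2}$. This happens with probability $O(n^{-d/2})$, whatever the arithmetic nature of the data. One more factor $n^{-1/2}$ comes from the width of a boundary layer of the confidence set.

Two older ideas lie behind this argument. Integrating in $\theta$ first is the device of Woodroofe's very weak expansions \cite{woodroofe} and of the Bayesian argument of Bickel and Ghosh \cite{BiG}. There the \emph{signed} error is averaged, so that its oscillations cancel and their size remains unknown. The exponent $(d+1)/4$ corresponds to the one in Kendall's theorem \cite{kendall} on the mean square number of lattice points in a randomly translated oval. Kendall's proof is based on Fourier series on the torus, whereas a general statistical model has no underlying lattice. Our result also differs from expansions for sums whose atoms are in generic position, such as those in \cite{AP}, since the support of the data is arbitrary here.

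Here is the plan of the paper. Section~\ref{setting} describes the models and the statistics. The key almost orthogonality bounds are proved in Section~\ref{orth}. Section~\ref{low} deals with lower frequencies, where the formal expansion arises. The two kinds of bounds are combined in Section~\ref{invert}, and lower bounds are given in Section~\ref{lower}. The main theorem and its corollaries are stated and discussed in Section~\ref{concl}. Appendix~\ref{append} identifies the first term of the expansion for the likelihood ratio.

\section{General setting}\label{setting}

Let $X,X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random elements of a measurable space $\mathcal X$, which under $\P_\theta$ have a density $p_\theta$ with respect to a $\sigma$-finite measure $\mu$. The parameter $\theta=(\psi,\lambda)$ ranges over an open set $\Theta\subseteq\R^m$. Here $\psi\in\R^d$ is the parameter of interest, $1\le d\le m$, and the nuisance parameter $\lambda$ is absent if $d=m$. Put
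\[
\ell_y(\theta):=\ln p_\theta(y),\qquad \ell_\X(\theta):=\sum_{i=1}^n\ell_{X_i}(\theta).
\]
Throughout, $K$ is a compact subset of $\Theta$ and $\J$ is a compact subinterval of $(0,\infty)$. The sample size $n$ is large enough, and all bounds are uniform over parameter values in $K$ and levels $x\in\J$. We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The symbol $O(n^{-\infty})$ means $O(n^{-A})$ for every $A$. The letters $c,C$ denote positive constants. We assume the following.

\begin{enumerate}[(I)]
\item\label{c1} For each $y\in\mathcal X$, the density $p_\theta(y)$ is positive and infinitely differentiable in $\theta$.
\item\label{c2} $\sup_{\theta\in K}\E_\theta\sup_{\theta'\in K}|\partial^\gamma\ell_X(\theta')|^s<\infty$ for every $K$, every multi-index $\gamma\ne0$, and every $s\ge1$.
\item\label{c3} The Fisher information matrix $I(\theta)$ is positive definite for all $\theta\in\Theta$.
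\item\label{c4} $\P_\theta\big(\sup_{|\theta'-\theta|\ge\delta}\ell_\X(\theta')\ge\ell_\X(\theta)\big)=O(n^{-\infty})$ for every $\delta>0$.
\end{enumerate}
By \eqref{c1} and \eqref{c2}, the $\P_\theta$-expectation of any polynomial in the derivatives of $\ell_X$ is smooth in $\theta$ and can be differentiated under the integral sign. In particular, the usual information identities hold.

\begin{remark}\label{rem:conditions}
Condition \eqref{c4} serves only to localize the MLE; cf.\ the remainder term in \cite[Section~6]{pinelis}. It follows from \eqref{c1}--\eqref{c3} if $\Theta$ is convex and $\ell_y$ is concave. Indeed, the proof of Proposition~\ref{prop:regular} below shows that, for small $\delta$ and with probability $1-O(n^{-\infty})$, one has $\ell_\X(\theta')<\ell_\X(\theta)$ on the sphere $|\theta'-\theta|=\delta$. So, all four conditions hold for regular minimal exponential families, in any smooth parametrization. They also hold for logistic and Poisson regression with i.i.d.\ bounded covariates spanning $\R^m$. If $\mathcal X$ is finite, then \eqref{c2} is automatic, and \eqref{c4} follows from the inequalities of Hoeffding and Pinsker whenever $\theta\mapsto p_\theta$ is a homeomorphism onto its image.
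\end{remark}

Let $I_*:=I_{\psi\psi}-I_{\psi\lambda}I_{\lambda\lambda}^{-1}I_{\lambda\psi}$, and introduce the normalized efficient score
\[
W(\theta):=\frac1{\sqrt n}\sum_{i=1}^n w(X_i,\theta),\qquad
w(y,\cdot):=I_*^{-1/2}\big(\partial_\psi\ell_y-I_{\psi\lambda}I_{\lambda\lambda}^{-1}\partial_\lambda\ell_y\big).
\]
Under $\P_\theta$, the vector $w(X,\theta)$ has mean $0$ and identity covariance matrix, and
\begin{equation}\label{eq:Gamma}
\E_\theta\partial_\theta w(X,\theta)=-\Gamma(\theta),\qquad\text{where}\quad\Gamma:=\big(I_*^{1/2},\,0\big)
\end{equation}
is a $d\times m$ matrix of rank $d$. For $\gamma\neq0$, let
\[
S_\gamma(\theta):=\frac1{\sqrt n}\sum_{i=1}^n\big(\partial^\gamma\ell_{X_i}(\theta)-\E_\theta\partial^\gamma\ell_X(\theta)\big).
\]
By Rosenthal's inequality, each $\P_\theta$-moment of $S_\gamma(\theta)$ is bounded in $n$.

\begin{definition}\label{def:regular}
A real-valued statistic $T_n(\theta)$, jointly measurable in the sample and $\theta$, is called \emph{regular} if there are polynomials $\pi_1,\pi_2,\dots$ with the following properties. Each $\pi_j(\cdot\,;\theta)$ depends on finitely many of the $S_\gamma$'s, has coefficients smooth in $\theta$, and satisfies $\pi_j(-s;\theta)=(-1)^j\pi_j(s;\theta)$. Moreover, for every $A>0$ and all large enough $J$,
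\begin{equation}\label{eq:regular}
\P_\theta\Big(\Big|T_n(\theta)-|W(\theta)|^2-\sum_{j=1}^Jn^{-j/2}\pi_j\big(S(\theta);\theta\big)\Big|>n^{-A}\Big)=O(n^{-A}).
\end{equation}
\end{definition}

Let $\hat\theta=(\hat\psi,\hat\lambda)$ be the MLE and let $\hat\theta_\psi$ be the MLE for a given value of $\psi$. Where these do not exist, statistics based on them may be defined arbitrarily. The likelihood ratio, Wald, and score statistics are, respectively,
\[
\Lambda(\theta):=2\big(\ell_\X(\hat\theta)-\ell_\X(\hat\theta_\psi)\big),\qquad
n(\hat\psi-\psi)^\top I_*(\hat\theta)(\hat\psi-\psi),\qquad
\tfrac1n\big(\nabla\ell_\X^\top I^{-1}\nabla\ell_\X\big)(\hat\theta_\psi).
\]
For a smooth function $b$ on $\Theta$, consider also
\begin{equation}\label{eq:bartlett}
\Lambda^*(\theta):=\frac{\Lambda(\theta)}{1+b(\tilde\theta)/(dn)},
\end{equation}
where $\tilde\theta$ is either $\hat\theta$ or $\hat\theta_\psi$.

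\begin{proposition}\label{prop:regular}
These four statistics are regular.
\end{proposition}

\begin{proof}
Let $k:=J+2$ and $\bar v:=n^{-1/2}(S_\gamma(\theta))_{1\le|\gamma|\le k}$. With probability $1-O(n^{-\infty})$, we have $|\bar v|\le n^{-1/4}$, and the derivatives of
\[
\bar\ell(h):=\tfrac1n\big(\ell_\X(\theta+h)-\ell_\X(\theta)\big)
\]
of orders $\le k+1$ are bounded by a constant on a fixed ball centered at $0$. Then, for a small fixed $\delta$, the function $\bar\ell$ is uniformly strongly concave on the ball $|h|\le\delta$, and $\nabla\bar\ell(0)=O(|\bar v|)$. Hence, its maximizers over this ball and over the section $h_\psi=0$ are $O(|\bar v|)$. By \eqref{c4}, they equal $\hat\theta-\theta$ and $\hat\theta_\psi-\theta$ with probability $1-O(n^{-\infty})$.

The Taylor polynomial of $\bar\ell$ of degree $k$ is $P(h;\bar v,\theta)$, where
\[
P(h;v,\theta):=\sum_{1\le|\gamma|\le k}\big(v_\gamma+\E_\theta\partial^\gamma\ell_X(\theta)\big)\frac{h^\gamma}{\gamma!}.
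\]
By the implicit function theorem, for small $v$ it has critical points $h_1(v,\theta)$ in $\R^m$ and $h_0(v,\theta)$ in the subspace $h_\psi=0$, which are smooth in $(v,\theta)$ and vanish at $v=0$. We have $\bar\ell-P=O(|h|^{k+1})$ and $\nabla(\bar\ell-P)=O(|h|^k)$. So, by the strong concavity,
\[
\hat\theta-\theta=h_1(\bar v,\theta)+O(|\bar v|^k),\qquad \hat\theta_\psi-\theta=h_0(\bar v,\theta)+O(|\bar v|^k).
\]
Therefore, each of the first three statistics equals $nH(\bar v,\theta)+O(n|\bar v|^{k+1})$ for a smooth function $H$. For $\Lambda$, it is $H=2P(h_1)-2P(h_0)$. In each case, the Taylor expansion of $H$ in $v$ begins with a quadratic form whose value at $\bar v$ is $|W|^2/n$, and the terms of degree $\le k$ do not change if $k$ is increased. The term of degree $j+2$ contributes $n^{-j/2}\pi_j(S)$. The remainder is $O(n^{1-(k+1)/4})$, which gives \eqref{eq:regular}. Finally, expanding the factor in \eqref{eq:bartlett} in powers of $1/n$ and $\bar v$ preserves the required parity.
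\end{proof}

From now on, $T_n$ is any regular statistic. Fix $J\ge d+2$ such that \eqref{eq:regular} holds with $A=d+2$, and put
\[
\tT=\tT(\theta):=|W(\theta)|^2+\sum_{j=1}^Jn^{-j/2}\pi_j\big(S(\theta);\theta\big).
\]
Here $S=(S_\gamma)_{1\le|\gamma|\le k}$ for some fixed $k\ge2$. Let $q\ge2$ be an upper bound on the degrees of $\pi_1,\dots,\pi_J$. For $\theta_0\in K$ and a function $f$ of $\theta$, the local root mean square is defined by
\[
\nn{f}:=\Big(\int_{[-1,1]^m}|f(\theta_u)|^2\dd u\Big)^{1/2},\qquad \theta_u:=\theta_0+\frac u{\sqrt n}.
\]
We also fix a smooth even function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

\section{Almost orthogonality of the contributions of two independent samples}\label{orth}

Fix $\theta_0\in K$, and let $N:=d+2$ and $\U:=[-2,2]^m$. Write
\[
W_0:=W(\theta_0),\qquad\Gamma:=\Gamma(\theta_0),\qquad M:=1+|S(\theta_0)|.
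\]
Let $K'\subset\Theta$ be a compact neighborhood of $K$, and let $D(y):=\sum_{1\le|\gamma|\le k+N+1}\sup_{K'}|\partial^\gamma\ell_y|$. Consider the event
\[
\G:=\Big\{\frac1n\sum_{i=1}^nD(X_i)\le1+\sup_{\theta\in K'}\E_\theta D(X),\quad M^q\le n^{1/4}\Big\},
\]
which does not depend on $u$. The $\P_{\theta_u}$-mean of $S(\theta_0)$ is $O(1)$ for $u\in\U$. So, by \eqref{c2} and Rosenthal's inequality, uniformly in $u\in\U$,
\begin{equation}\label{eq:good}
\E_{\theta_u}M^s\lesssim1\ \text{ for each }s,\qquad \P_{\theta_u}(\G^{\mathsf c})=O(n^{-\infty}).
\end{equation}
Let $\Q$ be the average of the laws of the sample under the $2^m$ measures $\P_{\theta_v}$ with $v\in\{-2,2\}^m$. Let $L(u)$ be the density of the law of the sample under $\P_{\theta_u}$ with respect to $\Q$, and put $a(u):=\tT(\theta_u)$.

\begin{lemma}\label{lem:local}
On the event $\G$, one has $0\le L\lesssim1$ on $\U$, $\|L\|_{C^N(\U)}\lesssim M^N$, and
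\begin{equation}\label{eq:a}
a(u)=|W_0-\Gamma u|^2+n^{-1/2}r(u),\qquad\text{where}\quad\|r\|_{C^{N+1}(\U)}\lesssim M^q.
\end{equation}
\end{lemma}

\begin{proof}
On $\G$ we have $\ell_\X(\theta_u)-\ell_\X(\theta_0)=u\cdot Y+e(u)$, where $Y:=n^{-1/2}\nabla\ell_\X(\theta_0)=O(M)$ and $\|e\|_{C^N(\U)}\lesssim1$. Since $u\cdot Y\le\max_v v\cdot Y$, the claims about $L$ follow.

Each differentiation in $u$ produces a factor $n^{-1/2}$. Hence, the derivatives of $S(\theta_u)$ of orders $1,\dots,N+1$ are $O(1)$, and those of $W(\theta_u)$ of orders $2,\dots,N+1$ are $O(n^{-1/2})$. Also, by \eqref{eq:Gamma},
\[
\partial_uW(\theta_u)=\frac1n\sum_{i=1}^n\partial_\theta w(X_i,\theta_0)+O(n^{-1/2})=-\Gamma+O(Mn^{-1/2}).
\]
Thus, $S(\theta_u)=O(M)$ and $W(\theta_u)=W_0-\Gamma u+O(Mn^{-1/2})$ in $C^{N+1}(\U)$. This yields \eqref{eq:a}.
\end{proof}

Now take two independent samples with law $\Q$. The corresponding expectation is denoted by $\EE$, and objects built from the second sample are marked by primes. Let
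\[
\rho:=|W_0-W_0'|.
\]

\begin{lemma}\label{lem:collision}
For each $s\ge0$, uniformly in $\eta\ge n^{-1/2}$,
\begin{equation}\label{eq:collision}
\EE\,(MM')^s(1+\rho/\eta)^{-d-1}\lesssim\eta^d.
\end{equation}
\end{lemma}

\begin{proof}
Work under one of the measures $\P_{\theta_v}$. Split the sample into two halves, and write accordingly $W_0=W^{(1)}+W^{(2)}$ and $S(\theta_0)=S^{(1)}+S^{(2)}$. The covariance matrix of $w(X,\theta_0)$ is close to the identity, and its third moments are bounded. So, the characteristic function of $W^{(i)}$ is at most $e^{-c|\xi|^2}$ in modulus for $|\xi|\le c\sqrt n$. Esseen's inequality \cite{esseen},
\[
\sup_{z\in\R^d}\P(|Y-z|\le\eta)\lesssim\eta^d\int_{|\xi|\le1/\eta}|\E e^{i\xi\cdot Y}|\dd\xi,
\]
now gives $\P_{\theta_v}(|W^{(i)}-z|\le\eta)\lesssim\eta^d$ for $\eta\ge n^{-1/2}/c$, and hence for $\eta\ge n^{-1/2}$.

Next, $M^s\lesssim1+|S^{(1)}|^s+|S^{(2)}|^s$. For each of these terms, condition on the half of the sample on which it depends, and apply the last bound to the other half. We get $\E_{\theta_v}[M^s;\,|W_0-z|\le\eta]\lesssim\eta^d$ uniformly in $z$. Therefore, $\EE[(MM')^s;\,\rho\le\eta]\lesssim\eta^d$. It remains to sum over the events $\{\rho\le2^j\eta\}$, $j\ge0$.
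\end{proof}

Let $\omega\colon\R^m\to[0,1]$ be smooth, equal to $1$ on $[-1,1]^m$, and supported in the interior of $\U$. For any bounded continuous function $g$, Fubini's theorem gives
\begin{equation}\label{eq:square}
\nn{\E_\theta[g(\tT(\theta));\G]}^2\le\EE\big[\mathcal I(g);\,\G\cap\G'\big],\qquad
\mathcal I(g):=\int\omega LL'\,g(a)\,\overline{g(a')}\dd u.
\end{equation}
In the rest of this section both samples are good, that is, we are on $\G\cap\G'$.

Call the two samples \emph{close} if $\rho\le C_1(MM')^qn^{-1/2}$, and \emph{distant} otherwise, where $C_1$ is a large constant. The indicator of closeness is $O\big((MM')^{q(d+1)}(1+\sqrt n\rho)^{-d-1}\big)$. So, by \eqref{eq:collision},
\begin{equation}\label{eq:close}
(\Q\otimes\Q)(\text{the samples are close})\lesssim n^{-d/2}.
\end{equation}
For distant samples,
\begin{equation}\label{eq:small r}
n^{-1/2}\big(\|r\|_{C^{N+1}}+\|r'\|_{C^{N+1}}\big)\le C\rho/C_1,
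\end{equation}
with $C$ not depending on $C_1$. In the difference $a-a'$, the quadratic terms in $u$ cancel:
\[
a-a'=|W_0|^2-|W_0'|^2-2(W_0-W_0')\cdot\Gamma u+n^{-1/2}(r-r').
\]
Since $|\Gamma^\top y|\asymp|y|$ for $y\in\R^d$, for distant samples and large $C_1$ we have, on $\U$,
\begin{equation}\label{eq:diff}
|\nabla(a-a')|\asymp\rho,\qquad|\partial^\gamma(a-a')|\lesssim\rho\quad\text{for }1\le|\gamma|\le N+1.
\end{equation}

We shall use the following standard consequence of integration by parts \cite[Theorem~7.7.1]{hormander}. Suppose that $B\in C^N(\R^m)$ is supported in $\U$ and that, on the support of $B$, a real function $\Phi$ satisfies $|\nabla\Phi|\gtrsim\kappa$ and $|\partial^\gamma\Phi|\lesssim\kappa$ for $1\le|\gamma|\le N+1$. Then
\begin{equation}\label{eq:ibp}
\Big|\int Be^{i\Phi}\dd u\Big|\lesssim\|B\|_{C^N}(1+\kappa)^{-N}.
\end{equation}

\begin{proposition}\label{prop:cf}
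Uniformly in all real $t$ with $|t|\ge1$,
\[
\nn{\E_\theta[e^{it\tT(\theta)};\G]}\lesssim\big(|t|^{-1}+n^{-1/2}\big)^{d/2}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:square} with $g(y)=e^{ity}$. For close samples, $|\mathcal I(g)|\lesssim1$. For distant ones, \eqref{eq:diff} and \eqref{eq:ibp} give $|\mathcal I(g)|\lesssim(MM')^N(1+|t|\rho)^{-N}$. Now apply \eqref{eq:close}, and \eqref{eq:collision} with $\eta=|t|^{-1}+n^{-1/2}$.
\end{proof}

Note that there is no upper restriction on $|t|$ here. This is what replaces Cram\'er's condition. For a fixed level $x$, one can gain more by grouping the frequencies. Let
\begin{equation}\label{eq:h}
h(y):=\int_1^4\beta(t)e^{ity}\dd t,\qquad\text{where}\quad\beta(t):=\frac{\chi(t)-\chi(t/2)}{2\pi it}\quad\text{for }t>0.
\end{equation}
The function $\beta$ is smooth and supported in $[1,4]$, so that $h$ is a Schwartz function.

\begin{proposition}\label{prop:level}
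For each $c_0>0$, uniformly in $\tau\ge c_0\sqrt n$ and $x\in\J$,
\[
\nn{\E_\theta\big[h\big(\tau(\tT(\theta)-x)\big);\G\big]}\lesssim\tau^{-1/2}n^{-d/4}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:square} with $g(y)=h(\tau(y-x))$. By \eqref{eq:a}, the second derivatives of $a$ are bounded on $\U$, and $|\nabla a|\asymp1$ wherever $|a-x|\le x/2$. Cover $\U$ by a bounded number of cubes of a small fixed size. On each cube meeting the set $\{|a-x|\le x/2\}$, one of the partial derivatives of $a$ is bounded away from $0$. Hence, the volume of $\{u\in\U\colon|a(u)-x|\le\eta\}$ is $O(\eta)$ for all $\eta>0$, and
\begin{equation}\label{eq:layer}
\int_\U|g(a)|\dd u+\int_\U|g(a')|\dd u\lesssim\frac1\tau.
\end{equation}
So, $|\mathcal I(g)|\lesssim1/\tau$ in all cases. By \eqref{eq:close}, the close samples contribute $O(\tau^{-1}n^{-d/2})$ to the right-hand side of \eqref{eq:square}.

Suppose now that the samples are distant. For a small constant $c_1>0$, let
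\[
\Xi:=\chi\Big(\frac{a-x}{c_1}\Big)\,\chi\Big(\frac{a'-x}{c_1}\Big)\,\chi\Big(\frac{a-a'}{c_1\rho}\Big).
\]
Write $\mathcal I(g)=\mathcal I_1+\mathcal I_2$ by inserting the factors $1-\Xi$ and $\Xi$, respectively, into the integrand. Wherever $\Xi\ne1$, at least one of $|a-x|$ and $|a'-x|$ is no less than $\frac12c_1\min(\rho,1)$. So, by the decay of $h$ and \eqref{eq:layer},
\begin{equation}\label{eq:I1}
|\mathcal I_1|\lesssim\tau^{-1}(1+\tau\rho)^{-N}+\tau^{-1-N}.
\end{equation}

By \eqref{eq:h},
\begin{equation}\label{eq:I2 rep}
|\mathcal I_2|\lesssim\frac1{\tau^2}\int_\tau^{4\tau}\!\!\int_\tau^{4\tau}\Big|\int\omega LL'\,\Xi\,e^{i(ta-t'a')}\dd u\Big|\dd t\dd t'.
\end{equation}
Put $y:=W_0-\Gamma u$ and $y':=W_0'-\Gamma u$, so that $|y-y'|=\rho$. On the support of $\omega\Xi$ we have $|y|\asymp|y'|\asymp1$. In particular, the derivatives of $a$ and $a'$ are bounded there, and so $\|\omega LL'\Xi\|_{C^N}\lesssim(MM')^N$ by \eqref{eq:diff} and Lemma~\ref{lem:local}. Moreover, by \eqref{eq:small r}, on this support
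\[
\big||y|-|y'|\big|=\frac{\big||y|^2-|y'|^2\big|}{|y|+|y'|}\le\frac{(2c_1+C/C_1)\rho}{|y|+|y'|}\le\frac\rho2,
\]
if $c_1$ is small and $C_1$ is large. Since $t$ and $t'$ are both positive,
\[
|ty-t'y'|^2=\big(t|y|-t'|y'|\big)^2+tt'\Big(\rho^2-\big(|y|-|y'|\big)^2\Big)\ge\tfrac34\tau^2\rho^2.
\]
Also, $|ty-t'y'|\ge|t-t'|\,|y|-4\tau\rho$. These two inequalities together give
\[
|ty-t'y'|\gtrsim\kappa:=|t-t'|+\tau\rho.
\]
The gradient of the phase $\Phi:=ta-t'a'$ equals $-2\Gamma^\top(ty-t'y')+O(\tau\rho/C_1)$. Hence, $|\nabla\Phi|\gtrsim\kappa$ for large $C_1$. Writing $\Phi=(t-t')a+t'(a-a')$ and using \eqref{eq:diff}, we see that the derivatives of $\Phi$ of orders $1,\dots,N+1$ are $O(\kappa)$. Thus, \eqref{eq:ibp} applies to the inner integral in \eqref{eq:I2 rep}, and
\begin{equation}\label{eq:I2}
|\mathcal I_2|\lesssim(MM')^N\tau^{-1}(1+\tau\rho)^{1-N}.
\end{equation}
Recall that $N-1=d+1$ and $\tau\gtrsim\sqrt n$. By \eqref{eq:I1}, \eqref{eq:I2}, and \eqref{eq:collision} with $\eta=n^{-1/2}$, the distant samples also contribute $O(\tau^{-1}n^{-d/2})$.
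\end{proof}

\section{Low and intermediate frequencies: The formal expansion}\label{low}

In this section $\theta$ is fixed, and no averaging is involved. The arguments are of the usual kind; cf.\ \cite{BR,BhG,CG}. We give them because $S$ may have a singular covariance matrix, and because frequencies up to the order $\sqrt n$ are needed.

Replacing the $\psi$-components of the score by $W$, which is an invertible linear change of coordinates, we may write $S=(W,S^\circ)$. Let $\varphi$ be the characteristic function of one summand of $\sqrt n\,S$. Its argument is written as $\zeta=(\xi,\xi^\circ)$ with $\xi\in\R^d$. Put
\[
z=z(t):=(1-2it)^{-1}.
\]
Then $z^{\nu/2}$ is the characteristic function of the chi-square d.f.\ $G_\nu$ with $\nu$ degrees of freedom. This includes $\nu=0$, with $G_0$ the d.f.\ of the unit mass at $0$.

\begin{lemma}\label{lem:low}
There are finite sums
\[
f_j(t,\theta)=\sum_{l\ge-2j}c_{jl}(\theta)\,z^{d/2+l},\qquad j=0,1,\dots,
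\]
with smooth real coefficients $c_{jl}$, such that $f_0=z^{d/2}$, $f_j(0,\theta)=0$ for $j\ge1$, and the following holds. For any $\ep\in(0,\frac12)$, $A>0$, and integer $J_1\ge A/(2\ep)$,
\begin{equation}\label{eq:low}
\E_\theta e^{it\tT}=\sum_{j=0}^{J_1}n^{-j}f_j(t,\theta)+O(n^{-A})\qquad\text{uniformly in }|t|\le2n^{1/2-\ep}.
\end{equation}
The function $f_j$ is determined by the model and by those $\pi_i$ with $i\le\min(2j,J)$.
\end{lemma}

\begin{proof}
Expand $\exp\{it(\tT-|W|^2)\}$ by Taylor's formula. Since the moments of $S$ are bounded, the remainder after $l_1$ terms has expectation $O(n^{-\ep l_1})$. Take $l_1>2J_1$. Then, up to $O(n^{-A})$, the left-hand side of \eqref{eq:low} is a finite sum of terms
\begin{equation}\label{eq:terms}
n^{-j/2}(it)^\nu\,\E_\theta\,p(S)e^{it|W|^2},
\end{equation}
where $0\le\nu\le j$ and $p$ is a polynomial with $p(-s)=(-1)^jp(s)$.

For $|\zeta|\le c\sqrt n$ and any $l_2\ge1$,
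\[
n\ln\varphi(\zeta/\sqrt n)=-\tfrac12\operatorname{Var}_\theta(\zeta\cdot S)+\sum_{l=1}^{l_2-1}n^{-l/2}\kappa_l(i\zeta)+e(\zeta).
\]
Here $\kappa_l$ is a real homogeneous polynomial of degree $l+2$, and $e$ and each of its partial derivatives are $O(n^{-l_2/2}(1+|\zeta|)^{l_2+2})$. At $\zeta=(\xi,0)$, the first term on the right is $-|\xi|^2/2$, and the rest is at most $|\xi|^2/4$ in modulus if $c$ is small. Exponentiate, apply the operator $p(-i\partial_\zeta)$, and set $\xi^\circ=0$. This gives, for $|\xi|\le c\sqrt n$,
\begin{equation}\label{eq:edgeworth}
\E_\theta\,p(S)e^{i\xi\cdot W}=\sum_{l<l_2}n^{-l/2}\,\E\,p_l(Z)e^{i\xi\cdot Z}+O\big(n^{-l_2/2}e^{-|\xi|^2/8}\big),
\end{equation}
where $Z$ is standard normal in $\R^d$ and $p_l$ is a real polynomial with the parity of $j+l$.

Let $g(w):=e^{it|w|^2}\chi(|w|/n^{\ep/2})$. The derivatives of $g$ of order $s$ are $O(n^{s(1-\ep)/2})$. So, its Fourier transform satisfies $|\hat g|\lesssim n^d$ and $\int_{|\xi|>c\sqrt n}|\hat g|=O(n^{-\infty})$. Integrate \eqref{eq:edgeworth} against $\hat g$, and then remove the cutoff $\chi$ at the cost of $O(n^{-\infty})$. We obtain
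\[
\E_\theta\,p(S)e^{it|W|^2}=\sum_{l<l_2}n^{-l/2}\,\E\,p_l(Z)e^{it|Z|^2}+O(n^{d-l_2/2}).
\]
Take $l_2>2(J_1+A+d)$, and note that the factor $n^{-j/2}|t|^\nu$ in \eqref{eq:terms} is bounded. The expectation $\E\,p_l(Z)e^{it|Z|^2}$ vanishes if $j+l$ is odd, and otherwise it is $z^{d/2}$ times a real polynomial in $z$. Since $it=(1-1/z)/2$, collecting the powers of $1/n$ produces functions $f_j$ of the stated form. Any term of order $n^{-j}$ with $j>J_1$ is $O(n^{-j}(1+|t|)^{2j})=O(n^{-A})$. This proves \eqref{eq:low}. Setting $t=0$ there shows that $f_j(0,\theta)=0$ for $j\ge1$.
\end{proof}

If $j\le d/4$, then all the numbers $d+2l$ occurring in $f_j$ are nonnegative. So, $f_j$ is the Fourier--Stieltjes transform of
\[
Q_j(x,\theta):=\sum_lc_{jl}(\theta)\,G_{d+2l}(x).
\]
These are the terms of the usual formal expansion of the d.f.\ of $T_n$; they do not depend on the choice of $J$. Put
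\begin{equation}\label{eq:Delta}
F_n(x,\theta):=G_d(x)+\sum_{1\le j\le d/4}\frac{Q_j(x,\theta)}{n^j},\qquad
\Delta_n(x,\theta):=\P_\theta\big(T_n(\theta)\le x\big)-F_n(x,\theta).
\end{equation}

The next lemma closes the gap between Lemma~\ref{lem:low} and Proposition~\ref{prop:level}.

\begin{lemma}\label{lem:mid}
There is $c_0>0$ such that $\E_\theta h(\tau(\tT-x))=O(n^{-\infty})$ uniformly in $n^{1/4}\le\tau\le c_0\sqrt n$ and $x\in\J$.
\end{lemma}

\begin{proof}
Regard $\tT$ as a polynomial in $s=(w,s^\circ)$, and let
\[
B_0(s):=\chi\big(8(|w|^2-x)/x\big)\,\chi\big(|s|/n^{1/(8q)}\big).
\]
The event $|S|>n^{1/(8q)}$ has probability $O(n^{-\infty})$. Off this event, $B_0(S)\ne1$ implies $|\tT-x|\gtrsim1$, and hence $h(\tau(\tT-x))=O(n^{-\infty})$. So, in view of \eqref{eq:h}, it is enough to show that $\E_\theta g(S)=O(n^{-\infty})$ for $t\in[\tau,4\tau]$, where
\[
g(s):=B(s)e^{it|w|^2},\qquad B(s):=B_0(s)\,e^{it(\tT(s)-|w|^2)}.
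\]

Since $t\lesssim\sqrt n$, we have $|\partial^\gamma B|\lesssim n^{|\gamma|/8}$ for each $\gamma$. On the support of $B$, one has $|w|\asymp1$. For a small constant $c_2>0$, let
\[
\mathcal R:=\{\zeta\colon c_2t\le|\xi|\le t/c_2,\ |\xi^\circ|\le n^{3/16}\}.
\]
If $|\xi|\notin[c_2t,t/c_2]$, then on the support of $B$ the gradient of the phase $t|w|^2-\zeta\cdot s$ has length $\asymp t+|\zeta|$, and its second derivatives are $O(t)$. So, each integration by parts in $\hat g(\zeta)$ gains a factor $O(n^{1/8}/(t+|\zeta|))$. If $|\xi|\le t/c_2$ and $|\xi^\circ|>n^{3/16}$, then each integration by parts in $s^\circ$ gains a factor $O(n^{1/8}/|\xi^\circ|)$. Therefore, $\int_{\mathcal R^{\mathsf c}}|\hat g|=O(n^{-\infty})$.

For $\zeta\in\mathcal R$ we have $|\zeta|\asymp t$ and $\operatorname{Var}_\theta(\zeta\cdot S)\ge\frac12|\xi|^2-C|\xi^\circ|^2\gtrsim t^2$. Hence, for small enough $c_0$,
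\begin{equation}\label{eq:on R}
|\varphi(\zeta/\sqrt n)|^n\le\exp\big\{-ct^2+Ct^3/\sqrt n\big\}\le e^{-c\sqrt n/2}.
\end{equation}
The integral of $|\hat g|$ over $\mathcal R$ is bounded by a power of $n$. So, Fourier inversion gives $\E_\theta g(S)=O(n^{-\infty})$.
\end{proof}

\section{Making the orthogonality work: From frequencies to distribution functions}\label{invert}

We note first that the left-hand side of \eqref{eq:low} and the sum on the right are both $1+O(|t|)$ near $t=0$. So, the remainder in \eqref{eq:low} is $O(\min(|t|,n^{-A}))$, and its integral against $\mathrm dt/|t|$ over the range in \eqref{eq:low} is $O(n^{-A}\ln n)$. We shall use this with $A=d+2$.

\subsection{A fixed level}

For $\tau>0$, let
\[
H_\tau(y):=\frac12-\frac1{2\pi i}\,\mathrm{p.v.}\!\int\chi(t/\tau)\,e^{ity}\,\frac{\mathrm dt}t.
\]
These functions are uniformly bounded, and $H_{2\tau}(y)-H_\tau(y)=2\operatorname{Re}h(\tau y)$. As $\tau\to\infty$, $H_\tau(y)$ tends to $1$, $\frac12$, or $0$ according as $y<0$, $y=0$, or $y>0$. Put
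\[
\tilde F(x,\theta):=\P_\theta(\tT<x)+\tfrac12\P_\theta(\tT=x),\qquad\tau_l:=2^ln^{1/4}.
\]
Let $l_*$ be the least $l$ with $\tau_l>c_0\sqrt n$, where $c_0$ is as in Lemma~\ref{lem:mid}. By that lemma, \eqref{eq:good}, and dominated convergence, for $\theta=\theta_u$ we have
\begin{equation}\label{eq:decomp}
\tilde F(x,\theta)=\E_\theta H_{\tau_0}(\tT-x)+2\operatorname{Re}\sum_{l\ge l_*}\E_\theta\big[h\big(\tau_l(\tT-x)\big);\G\big]+O(n^{-\infty}).
\end{equation}
Here the event $\G^{\mathsf c}$ was discarded only once, from the bounded difference $H_\infty-H_{\tau_{l_*}}$. By Proposition~\ref{prop:level}, the norm $\nn{\cdot}$ of the series in \eqref{eq:decomp} is at most a constant times
\begin{equation}\label{eq:series}
n^{-d/4}\sum_{l\ge l_*}\tau_l^{-1/2}\lesssim n^{-(d+1)/4}.
\end{equation}

To the first term in \eqref{eq:decomp}, apply Lemma~\ref{lem:low} with $\ep=1/4$. For all $s\ge0$,
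\begin{equation}\label{eq:symbol}
|\partial_t^sf_j(t,\theta)|\lesssim(1+|t|)^{2j-d/2-s}.
\end{equation}
If $j\le d/4$, then the contribution of $f_j$ is $n^{-j}\int H_{\tau_0}(y-x)\,Q_j(\mathrm dy,\theta)$. Since $x$ is bounded away from $0$, repeated integration by parts and \eqref{eq:symbol} show that
\[
\int h\big(\tau(y-x)\big)\,Q_j(\mathrm dy,\theta)=\frac1\tau\int_\tau^{4\tau}\beta(t/\tau)e^{-itx}f_j(t,\theta)\dd t=O(\tau^{-s})
\]
for each $s$. Summing this over $\tau=\tau_0,\tau_1,\dots$, we see that the contribution of $f_j$ is $n^{-j}Q_j(x,\theta)+O(n^{-\infty})$. If $j>d/4$, then $j\ge(d+1)/4$ and $f_j(t,\theta)/t$ is smooth in $t$. Integration by parts then gives
\[
\int\chi(t/\tau_0)e^{-itx}f_j(t,\theta)\,\frac{\mathrm dt}t=O(1),
\]
so that the contribution of $f_j$ is $O(n^{-j})$. Thus, $\nn{\tilde F(x,\cdot)-F_n(x,\cdot)}\lesssim n^{-(d+1)/4}$.

Finally, by \eqref{eq:regular} with $A=d+2$,
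\begin{equation}\label{eq:sandwich}
\tilde F(x-2n^{-A},\theta)-Cn^{-A}\le\P_\theta(T_n(\theta)\le x)\le\tilde F(x+2n^{-A},\theta)+Cn^{-A}
\end{equation}
for all real $x$. Since $F_n(\cdot,\theta)$ is uniformly Lipschitz on compact subsets of $(0,\infty)$, and $\J$ is arbitrary, we conclude that
\begin{equation}\label{eq:level}
\nn{\Delta_n(x,\cdot)}\lesssim n^{-(d+1)/4}.
\end{equation}

\subsection{All levels simultaneously}

Let $F_n^\circ$ be $F_n$ with the term $j=d/4$ omitted, if there is such a term. Then $F_n-F_n^\circ=O(n^{-d/4})$. The function $F_n^\circ$ involves only the $G_\nu$ with $\nu\ge1$, and so it is uniformly H\"older continuous of order $1/2$ on $\R$. Its Fourier--Stieltjes transform is $f^\circ:=\sum_{j<d/4}n^{-j}f_j$.

We use the smoothing inequality in the form of \cite[Chapter~V, Theorem~1]{petrov}. It states that, for a d.f.\ $F$ and a function $G$ of bounded variation with $G(-\infty)=0$, whose transforms are $f$ and $g$, and for any $R>0$,
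\[
\sup|F-G|\le C\int_{-R}^R\frac{|f-g|}{|t|}\dd t+CR\sup_x\int_{|y|\le C/R}|G(x+y)-G(x)|\dd y.
\]
With $R=n^d$, it yields
\[
\sup_x\big|\P_\theta(\tT\le x)-F_n^\circ(x,\theta)\big|\lesssim\int_0^{n^d}\big|\E_\theta e^{it\tT}-f^\circ(t,\theta)\big|\,\frac{\mathrm dt}t+n^{-d/2}.
\]
Take any $\ep\in(0,\frac12)$, and split the integral at $t_0:=n^{1/2-\ep}$. By Lemma~\ref{lem:low} and \eqref{eq:symbol}, the part over $[0,t_0]$ is $O(n^{-d/4}\ln n)$, because $n^{-j}t_0^{2j-d/2}\le n^{-d/4}$ for $j\ge d/4$. For $t\ge t_0$, the terms of $f^\circ$ contribute
\[
O\Big(\sum_{j<d/4}n^{-j}t_0^{2j-d/2}\Big)=O\big(t_0^{-d/2}\big).
\]
By Minkowski's inequality, Proposition~\ref{prop:cf}, and \eqref{eq:good}, the norm $\nn{\cdot}$ of $\int_{t_0}^{n^d}|\E_\theta e^{it\tT}|\,\mathrm dt/t$ is $O(t_0^{-d/2}\ln n)$. We now pass from $\tT$ to $T_n$ by \eqref{eq:sandwich} and the H\"older continuity of $F_n^\circ$. As $\ep$ was arbitrary, it follows that for each $\ep>0$
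\begin{equation}\label{eq:unif}
\nn{\sup_x|\Delta_n(x,\cdot)|}\lesssim n^{-d/4+\ep}.
\end{equation}

\section{Lower bounds}\label{lower}

\subsection{Optimality of the exponent: Lattice exponential families}

In this subsection $d=m$, and $(p_\theta)$ is a regular minimal exponential family whose canonical statistic $X$ takes values in $\Z^d$. We parametrize it by the mean $\theta=\E_\theta X$. The multinomial model with $d+1$ cells is an example. Let $T_n=\Lambda^*$ be as in \eqref{eq:bartlett}, with any smooth $b$; the choice $b=0$ gives $\Lambda$.

\begin{proposition}\label{prop:lower}
Fix $\theta_0\in\Theta$ and $x>0$. Let $g_n$ be functions whose derivatives of each order are bounded near $\theta_0$, uniformly in $n$. Then for each $\eta>0$ there is $c>0$ such that
\[
\nn{\P_\theta(T_n(\theta)\le x)-g_n(\theta)}\ge c\,n^{-(d+1)/4}
\]
for all $n$ outside a set of upper density at most $\eta$.
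\end{proposition}

We need a classical stationary phase formula; see \cite{herz} and \cite[Section~7.7]{hormander}. Let $E\subset\R^d$ be a convex body with smooth boundary of positive Gaussian curvature $\mathcal K$, and let $v^\pm$ be the points of $E$ with the largest and the smallest first coordinate. Then, for smooth $B$ and $\tau\to\infty$,
\begin{equation}\label{eq:herz}
\int_EB(v)e^{i\tau v_1}\dd v=\tau^{-(d+1)/2}\sum_\pm c_\pm\,\mathcal K(v^\pm)^{-1/2}B(v^\pm)\,e^{i\tau v_1^\pm}+O(\tau^{-(d+3)/2}).
\end{equation}
The constants $c_\pm\ne0$ depend only on $d$, and $\mathcal K=1$ if $d=1$. The remainder is uniform when $B$ and the boundary of $E$ range over $C^\infty$-bounded families with curvatures bounded away from $0$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\omega_0\ge0$ be a nonzero smooth function supported in a small neighborhood of $0$ in $\R^d$, and let
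\[
\mathcal A_n:=\int\omega_0(u)\,\P_{\theta_u}\big(T_n(\theta_u)\le x\big)\,e^{2\pi in(\theta_u)_1}\dd u.
\]
The same integral with $g_n(\theta_u)$ in place of the probability is $O(n^{-\infty})$. So, by the Cauchy--Schwarz inequality, it suffices to bound $|\mathcal A_n|$ from below.

Let $\bar X$ be the sample mean and $Y:=\sqrt n(\bar X-\theta_0)$. For a small fixed $\delta$, we may restrict to the event $|\bar X-\theta_0|\le\delta$ at the cost of $O(n^{-\infty})$. On this event $\hat\theta=\bar X$, and $\Lambda(\theta)$ is $2n$ times the Kullback--Leibler divergence of $p_{\bar X}$ from $p_\theta$. In particular, $T_n(\theta_u)\gtrsim|Y-u|^2$, so that only $|Y|\le R$ matters, for a large constant $R$.

Substitute $u=Y+v$, and write $I_0:=I(\theta_0)$. Since $n\bar X\in\Z^d$, we have $e^{2\pi in(\theta_u)_1}=e^{2\pi i\sqrt n\,v_1}$. By Taylor's formula, for bounded $Y$ and $v$,
\[
T_n(\theta_{Y+v})=v^\top I_0v+n^{-1/2}P_3(Y,v)+O(1/n),
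\]
where $P_3$ is a cubic polynomial. The likelihood ratio of $\theta_{Y+v}$ to $\theta_0$ is a function $L_n(Y,v)$, which converges to a positive smooth function $L_\infty(Y,v)$. Both statements hold together with all derivatives in $v$. Thus,
\[
\mathcal A_n=\E_{\theta_0}\Big[\int_{E_n(Y)}\omega_0(Y+v)L_n(Y,v)e^{2\pi i\sqrt n\,v_1}\dd v;\ |Y|\le R\Big]+O(n^{-\infty}),
\]
where $E_n(Y):=\{v\colon|v|\le2R,\ T_n(\theta_{Y+v})\le x\}$. The sets $E_n(Y)$ converge smoothly, uniformly in $|Y|\le R$, to the ellipsoid $\{v^\top I_0v\le x\}$.

Let $\pm v^*$ be the points of this ellipsoid with the extreme values $\pm\sigma$ of the first coordinate, where $\sigma>0$. By the implicit function theorem, the extreme values of $v_1$ on $E_n(Y)$ are $\pm\sigma+n^{-1/2}\gamma_\pm(Y)+O(1/n)$, with continuous real functions $\gamma_\pm$. So, \eqref{eq:herz} and the central limit theorem give
\[
n^{(d+1)/4}\mathcal A_n=\alpha_+e^{2\pi i\sigma\sqrt n}+\alpha_-e^{-2\pi i\sigma\sqrt n}+o(1),
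\]
where $\alpha_\pm$ is a nonzero constant multiple of
\[
\E\,\omega_0(Y_\infty\pm v^*)\,L_\infty(Y_\infty,\pm v^*)\,e^{2\pi i\gamma_\pm(Y_\infty)},\qquad Y_\infty\sim N(0,I_0^{-1}).
\]
If the support of $\omega_0$ is small enough, then $\gamma_+(y)$ varies by less than $1/4$ over the set where $\omega_0(y+v^*)\neq0$, and hence $\alpha_+\ne0$. Then $\alpha_+e^{2\pi iy}+\alpha_-e^{-2\pi iy}$ has at most two zeros $y$ modulo $1$. It remains to recall that the sequence $\sigma\sqrt n$ is equidistributed modulo $1$.
\end{proof}

\subsection{Impossibility of such bounds at every parameter value}

\begin{example}\label{ex}
Take any $d\ge1$. Let the $d$ coordinates of $X$ be independent and take the values $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. Consider the exponential family generated by this law, at the mean $\theta=0$. The cumulant generating function of a coordinate is $s^2/6+O(s^6)$, and so its Legendre transform is $3y^2/2+O(y^6)$. Hence, on any event of the form $\{\Lambda(0)\le C\}$,
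\[
\Lambda(0)=\frac3n\,|n\bar X|^2+O(n^{-2}),\qquad\text{and}\qquad|n\bar X|^2\in\Z.
\]
Therefore, $[1,2]$ contains an interval of length $1/n$ with no values of $\Lambda(0)$. On that interval $F_n(\cdot,0)$ increases by at least $c/n$. Thus, $\sup_x|\Delta_n(x,0)|\gtrsim1/n$.

The Bartlett correction does not help here. Indeed, at $\theta=0$ we have $\pi_1=\pi_2=0$, and the third and fourth cumulants of $W$ vanish. So, $f_1(\cdot,0)=0$, and the Bartlett factor $b$ defined in \eqref{eq:f1} below satisfies $b(0)=0$. The correction then moves bounded values of $\Lambda(0)$ by $O(n^{-3/2})$ only, outside an event of probability $O(n^{-\infty})$.
\end{example}

\section{Conclusion}\label{concl}

Inequalities \eqref{eq:level} and \eqref{eq:unif} and Propositions~\ref{prop:regular} and~\ref{prop:lower} can be summarized as follows.

\begin{theorem}\label{th:main}
Assume conditions \eqref{c1}--\eqref{c4}. Let $T_n$ be the likelihood ratio, Wald, or score statistic for a $d$-dimensional parameter of interest, or any other regular statistic. Let $\Delta_n(x,\theta)$ be the error of its formal expansion, as defined in \eqref{eq:Delta}. Then for all compact sets $K\subset\Theta$ and $\J\subset(0,\infty)$ and each $\ep>0$ there is a constant $C$ such that, for all large $n$, all $\theta_0\in K$, and all $x\in\J$,
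\begin{align}
\nn{\Delta_n(x,\cdot)}&\le C\,n^{-(d+1)/4},\label{eq:main1}\\
\nn{\sup_{y\in\R}|\Delta_n(y,\cdot)|}&\le C\,n^{-d/4+\ep}.\label{eq:main2}
\end{align}
The order in \eqref{eq:main1} is optimal for each $d\ge1$. It is attained by the likelihood ratio statistic, in the sense of Proposition~\ref{prop:lower}, in every regular minimal exponential family on $\Z^d$, at every $\theta_0$ and every $x>0$.
\end{theorem}

Covering $K$ by $O(n^{m/2})$ cubes of side $2/\sqrt n$ centered in $K$, one sees that the same upper bounds hold for the norm of $L^2(K)$. Hence, for each $\ep>0$ the series
\[
\sum_nn^{d/2-1-2\ep}\sup_y|\Delta_n(y,\theta)|^2
\]
has a tail that is integrable over $K$, and so it converges for almost every $\theta$. The same argument applies to \eqref{eq:main1}. This gives bounds that involve no averaging.

\begin{corollary}\label{cor:ae}
For Lebesgue-almost every $\theta\in\Theta$ and each $\ep>0$,
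\[
\sup_y|\Delta_n(y,\theta)|=O\big(n^{-(d-2)/4+\ep}\big).
\]
For each $x>0$, one has $\Delta_n(x,\theta)=O(n^{-(d-1)/4+\ep})$ for almost every $\theta$ and each $\ep>0$.
\end{corollary}

We now return to the question of Frydenberg and Jensen. For $T_n=\Lambda$, it is shown in Appendix~\ref{append} that
\begin{equation}\label{eq:f1}
f_1(t,\theta)=\tfrac12\,b(\theta)\,z^{d/2}(z-1)
\end{equation}
for a smooth function $b$. This is the usual Bartlett factor: formally, $\E_\theta\Lambda=d+b(\theta)/n+\cdots$. Use this $b$ in \eqref{eq:bartlett}. Passing from $\Lambda$ to $\Lambda^*$ leaves $\pi_1$ unchanged and subtracts $(b/d)|W|^2$ from $\pi_2$. So, it subtracts from $f_1$ the quantity
\[
\frac bd\,it\,\E|Z|^2e^{it|Z|^2}=b\,it\,z^{d/2+1}=\tfrac12\,b\,z^{d/2}(z-1).
\]
Thus, $f_1=0$ for $\Lambda^*$, and we obtain the following.

\begin{corollary}\label{cor:bartlett}
Under conditions \eqref{c1}--\eqref{c4}, the Bartlett-corrected likelihood ratio statistic satisfies
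\[
\nn{\P_\theta(\Lambda^*(\theta)\le x)-G_d(x)}\lesssim n^{-2}+n^{-(d+1)/4}.
\]
For almost every $\theta$, the Kolmogorov distance between the law of $\Lambda^*(\theta)$ under $\P_\theta$ and the chi-square law is $o(1/n)$ if $d\ge7$, and it is $O(1/n^2)$ if $d\ge11$.
\end{corollary}

For lattice exponential families, Proposition~\ref{prop:lower} with $g_n=G_d(x)$ supplies the matching lower bounds. If $b(\theta_0)\neq0$, then the local root mean square error of the chi-square approximation at a fixed level has the following order, for most $n$:
\[
\begin{array}{l|cccccc}
 & d=1 & d=2 & d=3 & d=4 & d=5,6 & d\ge7\\ \hline
\Lambda & n^{-1/2} & n^{-3/4} & n^{-1} & n^{-1} & n^{-1} & n^{-1}\\
\Lambda^* & n^{-1/2} & n^{-3/4} & n^{-1} & n^{-5/4} & n^{-(d+1)/4} & O(n^{-2})
\end{array}
\]
For instance, in the multinomial goodness-of-fit problem, the correction begins to improve the order of the error at five cells, and it reaches its classical accuracy at eight cells.

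\begin{remark}\label{rem:nonlattice}
Suppose that the efficient score is nonlattice at $\theta_0$, that is, $|\E_{\theta_0}e^{i\xi\cdot w(X,\theta_0)}|<1$ for all $\xi\ne0$. If $d+1$ is not divisible by $4$, then the left-hand side of \eqref{eq:main1} is $o(n^{-(d+1)/4})$. Indeed, by continuity, for $\theta=\theta_u$ and $t\asymp\sqrt n$ the left-hand side of \eqref{eq:on R} is then exponentially small. So, Lemma~\ref{lem:mid} holds for these $\theta$ with an arbitrarily large $c_0$. This multiplies the bound \eqref{eq:series} by $c_0^{-1/2}$, whereas the terms $f_j$ with $j>d/4$ contribute $o(n^{-(d+1)/4})$.
\end{remark}

\begin{remark}\label{rem:compare}
Let us compare Theorem~\ref{th:main} with the earlier results in more detail. The bounds in \cite{pinelis,GZ,assylbekov} hold at each parameter value, and they are of order $1/n$ at best. Ours do not imply them. On the other hand, ours go beyond $1/n$, which by Example~\ref{ex} no general pointwise bound can do. Compared with \cite{CG,BNH,BiG}, the expansion is the same, but nothing is required of the characteristic functions. Compared with the very weak expansions of \cite{woodroofe}, it is the absolute error that is controlled, and on neighborhoods that shrink at the statistical rate.

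For simplicity, we have assumed derivatives and moments of all orders, which is more than is assumed in \cite{pinelis}, and the constants have not been made explicit. The exponents in \eqref{eq:main2} and in Corollary~\ref{cor:ae} are not claimed to be optimal. Whether they can be raised to $(d+1)/4-\ep$ is left open.
\end{remark}

\appendix

\section{On formula (\ref{eq:f1})}\label{append}

Formula \eqref{eq:f1} is Lawley's result \cite{lawley} on the formal expansion. For completeness, we derive it under the present conditions by the argument of Bickel and Ghosh \cite{BiG}.

Fix $\theta_0$ and a real $t$. Let $\mathcal B$ be the product of the closed balls of a small radius $\delta$ centered at $\psi_0$ and $\lambda_0$. Let $g$ be a smooth function supported within distance $\delta/4$ from $\theta_0$. By \eqref{eq:regular} and Lemma~\ref{lem:low},
\begin{equation}\label{eq:A1}
\int g(\theta)\E_\theta e^{it\Lambda(\theta)}\dd\theta=\int g(\theta)\Big(z^{d/2}+\frac{f_1(t,\theta)}n\Big)\dd\theta+O(n^{-2}).
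\end{equation}

Let $\mathcal F$ be the set of samples for which the function $\ell_\X/n$ has the following three properties on $\mathcal B$:
\begin{enumerate}[(i)]
\item its derivatives up to a sufficiently high fixed order are bounded by a large constant;
\item the eigenvalues of its Hessian are at most $-c$;
\item it has a critical point $\check\theta$ within distance $\delta/2$ from $\theta_0$.
\end{enumerate}
Let $\check\Lambda$ be the likelihood ratio statistic with both maximizations restricted to $\mathcal B$. By the proof of Proposition~\ref{prop:regular}, for $\theta$ in the support of $g$, with $\P_\theta$-probability $1-O(n^{-\infty})$ the sample is in $\mathcal F$ and $\check\Lambda(\theta)=\Lambda(\theta)$. So, up to $O(n^{-\infty})$, the left-hand side of \eqref{eq:A1} equals
\begin{equation}\label{eq:A2}
\int_{\mathcal F}\Big(\int g(\theta)\,e^{\ell_\X(\theta)+it\check\Lambda(\theta)}\dd\theta\Big)\dd\mu^{\otimes n}.
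\end{equation}

Take a sample in $\mathcal F$. Apply the Morse lemma first in $\lambda$, with $\psi$ as a parameter, and then to the profile log-likelihood. This gives coordinates $(y_1,y_2)\in\R^d\times\R^{m-d}$ on a ball of fixed radius around $\check\theta$, in which
\[
\check\Lambda(\theta)=n|y_1|^2,\qquad\ell_\X(\check\theta)-\ell_\X(\theta)=\tfrac n2\big(|y_1|^2+|y_2|^2\big).
\]
The coordinate change and its inverse have uniformly bounded derivatives up to order $5$. Outside that ball, $\ell_\X(\theta)\le\ell_\X(\check\theta)-cn$ on $\mathcal B$. Let $B(y_1,y_2)$ be the product of $g$ and the Jacobian. Expanding $B$ at $0$ to the third order and computing the Gaussian integrals, we find that the inner integral in \eqref{eq:A2} is
\[
e^{\ell_\X(\check\theta)}\Big(\frac{2\pi}n\Big)^{m/2}z^{d/2}\Big(B(0)+\frac{z\,\nabla_{y_1}^2B(0)+\nabla_{y_2}^2B(0)}{2n}+O(n^{-2})\Big),
\]
where $\nabla^2$ denotes the Laplacian. On $\mathcal F$ we have $e^{\ell_\X(\check\theta)}n^{-m/2}\lesssim\int_{\mathcal B}e^{\ell_\X(\theta)}\dd\theta$, and the $\mu^{\otimes n}$-integral of the latter is the volume of $\mathcal B$. Hence, \eqref{eq:A2} equals $z^{d/2}(\alpha_n+\beta_nz)+O(n^{-2})$, with $\alpha_n$ and $\beta_n$ not depending on $t$.

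Compare this with \eqref{eq:A1} at any three values of $t$, and let $n\to\infty$. We see that all second divided differences of $z^{-d/2}\int g(\theta)f_1(t,\theta)\dd\theta$, as a function of $z$, vanish. Since $g$ and $\theta_0$ are arbitrary, $z^{-d/2}f_1(t,\theta)$ is affine in $z$ for each $\theta$. It vanishes at $z=1$ by Lemma~\ref{lem:low}, and \eqref{eq:f1} follows. \qed

\end{document}
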